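\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liel}{\mathfrak l}
\newcommand{\liep}{\mathfrak p}
\newcommand{\liet}{\mathfrak t}
\newcommand{\X}{\mathscr X}

\begin{document}

\title[The non-rational locus of the shell]{Where can the zero fiber of the moment map fail to have rational singularities?}
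\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D20, 14B05; Secondary 13A50, 14M35, 20G20}
\keywords{moment map, rational singularities, null cone, representation variety, character variety}

\begin{abstract}
Let $V$ be a module for a complex reductive group $G$, and let $N_V\subset V\oplus V^*$ be the zero fiber of the moment map. Herbig, Schwarz and Seaton used jet schemes to obtain a criterion for $N_V$ to be a complete intersection with rational singularities. We give a short proof of their criterion, in full generality, without jet schemes. The point is that the non-rational locus of a system of $d$ equations, linear in one set of variables, is either empty or contains a linear subspace of codimension $d$ in those variables. One sees this by resolving the zero set by a vector bundle. We then recover their theorems that, for $G$ semisimple and $p\geq 2$, the scheme $N_{p\,\lieg}$ and the representation variety of a surface of genus $p$ have rational singularities, and that their quotients have symplectic singularities.
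\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Intro}

Fix a complex reductive group $G$ with Lie algebra $\lieg$, and a $G$-module $V$. The \emph{shell} $N_V\subset V\oplus V^*$ is the scheme-theoretic zero fiber of the moment map. Its equations are
\[
\xi(Av)=0,\qquad A\in\lieg,\quad (v,\xi)\in V\oplus V^*.
\]
Aizenbud and Avni \cite{AA} showed that $N_V$ has rational singularities when $G$ is semisimple and $V=p\,\lieg$ is a sum of sufficiently many copies of the adjoint module. Their bound on $p$ was lowered in \cite{Kapon} and \cite{GH}. Budur \cite{Budur} reached $p\geq2$ for $\GL_n$; see also \cite{Vernet}. Tori were treated in \cite{HSS20}. Herbig, Schwarz and Seaton \cite{HSS} then found a criterion valid for any $G$, which gives $p\geq 2$ for every semisimple group. Our purpose is to give a simpler proof of this criterion.

We keep their terminology. An affine $G$-variety has \emph{FPIG} if some dense open subset consists of closed orbits with finite isotropy groups. It is \emph{CIFR} if, in addition, it is a complete intersection with rational singularities. A closed orbit $Gz\subset N_V$ has a \emph{symplectic slice representation} $(S,H)$, where $H=G_z$ and $S=(\lieg z)^\perp/\lieg z$. We write $S=S^H\oplus S_0$ as an $H$-module. The \emph{null cone} $\NN(W)$ of an $H$-module $W$ is the set of $w$ with $0\in\overline{Hw}$, and $m_0(W)$ is the largest dimension of a linear subspace contained in it. The criterion, \cite[Theorem 3]{HSS}, reads as follows.

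\begin{mainthm}\label{thm:main}
Assume that, whenever $(S,H)$ is a symplectic slice representation of $N_V$ with $\dim H>0$, the module $S_0$ has a Lagrangian $H$-submodule $W_0$ satisfying one of the following conditions.
\begin{enumerate}
\item $H^0$ is a torus and $W_0$ has FPIG.
\item $m_0(W_0)<\dim W_0-\dim H$.
\end{enumerate}
Then $N_V$ is irreducible of dimension $2\dim V-\dim G$ and is CIFR.
\end{mainthm}

The proof in \cite{HSS} first shows, by estimating dimensions of null cones, that $N_V$ is a normal complete intersection. It then analyzes the equations of all the jet schemes of the slices and applies Musta\c{t}\u{a}'s theorem \cite{Mustata}. Case (1) rests on a separate theorem from \cite{HSS20}. We replace all three steps by one statement in which no group appears.

Let $N$ be defined by $d$ equations in a smooth variety. Call a point of $N$ \emph{good} if, near that point, $N$ has codimension $d$ and is normal with rational singularities. Call it \emph{bad} otherwise.

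\begin{mainprop}\label{prop:linear}
Let $P$ and $F$ be finite-dimensional complex vector spaces. Let $N\subset P\times F$ be defined by $d\leq\dim F$ polynomials, each a linear form on $F$ with coefficients in $\C[P]$. If $N$ has a bad point, then there are $x\in P$ and a linear subspace $L\subset F$ of codimension $d$ such that $\{x\}\times L$ consists of bad points of $N$.
\end{mainprop}

In a minimal slice with a bad point, all bad points lie in the null cone, and so Proposition \ref{prop:linear} contradicts (2). For a torus it applies after eliminating one variable. Apart from standard facts, the proof of Theorem \ref{thm:main} uses only resolution of singularities, Kempf's criterion for rational singularities and Luna's slice theorem.

Two ideas are taken from \cite{HSS}. One is the induction over slices, which Budur had used for quivers. The other is to play linear spaces of codimension $\dim H$ against the null cone; in \cite[Corollary 3.12]{HSS} such spaces arise from the jet equations. Our contribution is to obtain them as the fibers of a resolution. Resolving a variety by a vector bundle is a classical device \cite{Kempf}. Arakawa, Dai and Song \cite[Lemma 5.17]{ADS} deduce irreducibility and normality of the shell from a condition on its linear fibers, much as in the first part of our argument. Bath and Musta\c{t}\u{a} \cite{BM} study the singularities of fiberwise linear systems by means of arcs.

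We also derive the principal applications, namely Theorems 5, 6 and 7(1)--(2) of \cite{HSS}. Semisimple groups are taken to be connected; reductive groups need not be.

\begin{mainthm}\label{thm:adjoint}
Let $V=p\,\lieg$ with $G$ semisimple and $p\geq 2$.
\begin{enumerate}
\item The hypothesis of Theorem \ref{thm:main} holds, so $N_V$ is CIFR.
\item Both $N_V$ and $N_V\git G$ are factorial, provided that $p>2$ or that all simple factors of $G$ have rank at least $2$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:symplectic}
Under the hypothesis of Theorem \ref{thm:main}, the quotient $N_V\git G$ has symplectic singularities and is graded Gorenstein.
\end{mainthm}

\begin{mainthm}\label{thm:surface}
Let $\pi$ be the fundamental group of a closed Riemann surface of genus $p\geq2$, and let $G$ be semisimple.
\begin{enumerate}
\item $\Hom(\pi,G)$ is CIFR, of pure dimension $(2p-1)\dim G$.
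\item $\X(\pi,G)=\Hom(\pi,G)\git G$ has pure dimension $(2p-2)\dim G$ and has symplectic singularities.
\end{enumerate}
\end{mainthm}

The deductions of Theorems \ref{thm:symplectic} and \ref{thm:surface} are shortened forms of those in \cite{HSS}. A different approach to Theorem \ref{thm:surface}(2) is due to Shu \cite{Shu}. We do not revisit the case-by-case results of \cite{HSS} on classical groups, or its further statements about representation and character varieties, such as those on local factoriality and on the codimension of the singular locus.

Section \ref{sec:Back} recalls Kempf's criterion and proves what we need about slices. Proposition \ref{prop:linear} and Theorem \ref{thm:main} are proved in \S\ref{sec:Resolution}. Theorems \ref{thm:adjoint}, \ref{thm:symplectic} and \ref{thm:surface} occupy \S\S\ref{sec:Adjoint}, \ref{sec:Symplectic} and \ref{sec:Applications}, respectively.

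\section{Background}
\label{sec:Back}

\subsection{Kempf's criterion for rational singularities}

The bad points of $N$ form a closed set $B(N)$. Normality and rationality of singularities depend only on the analytic germ, and are unaffected by taking the product with a smooth variety.

The dualizing sheaf of a reduced complete intersection $N$ in affine space is free, and we regard a generator $\sigma$ as a rational form of top degree on $N$. We use Kempf's criterion in the following form; see \cite[p.~50]{KKMS} or \cite[\S5.1]{KM}.

\begin{theorem}\label{thm:Kempf}
Let $N$ be a reduced and irreducible complete intersection in affine space, and let $f\colon\widetilde N\to N$ be a resolution. An open set $\Omega\subset N$ is normal with rational singularities if and only if $f^*\sigma$ is regular on $f\inv(\Omega)$.
\end{theorem}

Normality need not be known in advance. Indeed, where $f_*\omega_{\widetilde N}=\omega_N$, duality and Grauert--Riemenschneider vanishing give $Rf_*\OO_{\widetilde N}=\OO_N$.

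\subsection{Symplectic modules and their slices}

Let $(U,\omega)$ be a symplectic $G$-module. Its shell $N(U)$ is defined by the quadrics $\mu_A(u)=\frac12\omega(Au,u)$, where $A$ runs through a basis of $\lieg$. For the standard form on $V\oplus V^*$ this is $N_V$. Both $N(U)$ and its set of bad points are closed $G$-stable cones.

\begin{lemma}\label{lem:form}
If $U\simeq W\oplus W^*$ as a $G$-module, for instance if $W$ is a Lagrangian submodule, then the isomorphism can be chosen to be symplectic. It then identifies $N(U)$ with $N_W$.
\end{lemma}

\begin{proof}
Any invariant symplectic form on $U$ is $\omega(a\,\cdot,\cdot)$ for a $G$-automorphism $a$ that is self-adjoint for $\omega$. If $b$ is a polynomial in $a$ with $b^2=a$, this form equals $\omega(b\,\cdot,b\,\cdot)$.
\end{proof}

We recall Luna's slice theorem \cite{Luna}. Let $Gz$ be a closed orbit in an affine $G$-variety $X$. Then $H=G_z$ is reductive, and $z$ lies in a locally closed affine $H$-subvariety $\Lambda$, a \emph{Luna slice}, with the following properties. The maps $G\times^H\Lambda\to X$ and $\Lambda\git H\to X\git G$ are \'etale. For $y\in\Lambda$ we have $G_y=H_y$, and $Gy$ is closed if and only if $Hy$ is closed in $\Lambda$. If $X$ is a module and $R$ is an $H$-stable complement to $\lieg z$, one may take $\Lambda$ open in $z+R$. Note that an irreducible $X$ therefore has FPIG as soon as one closed orbit has finite isotropy.

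The next lemma is a weak form of the symplectic slice theorem \cite{Losev,HSS20}. It can be proved with the implicit function theorem.

\begin{lemma}\label{lem:slice}
Let $Gz\subset N=N(U)$ be a closed orbit with symplectic slice representation $(S,H)$. For each $s\in N(S)$ with $Hs$ closed there is a point $z_s\in N$, with $z_0=z$, such that $Gz_s$ is closed, $G_{z_s}=H_s$, and $z_s$ is bad in $N$ if and only if $s$ is bad in $N(S)$.
\end{lemma}

\begin{proof}
The differential of $\mu_A$ at $z$ is $\omega(Az,\cdot)$. Since $\mu_A$ vanishes on $Gz$, the space $E=\lieg z$ is isotropic. Choose $H$-stable decompositions $\lieg=\lieh\oplus\liep$, $E^\perp=E\oplus S$ and $S^\perp=E\oplus E'$, with $E'$ isotropic. Then
\[
\mu_A(z+\eta+s)=\mu_A(s),\qquad A\in\lieh,\ \eta\in E',\ s\in S.
\]
The pairing $\omega(Az,\eta)$ on $\liep\times E'$ is perfect. So near $z$ the remaining equations $\mu_A(z+\eta+s)=0$, $A\in\liep$, define the graph of a holomorphic function $\eta=\eta(s)$. Moreover, $(A,\eta,s)\mapsto\exp(A)(z+\eta+s)$ is a local isomorphism $\liep\times E'\times S\to U$ at the origin. Hence
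\[
(A,s)\mapsto\exp(A)(z+\eta(s)+s)
\]
identifies a neighborhood of $0$ in $\liep\times N(S)$ with a neighborhood of $z$ in $N$, as analytic spaces. Since $\dim U-\dim G=\dim\liep+\dim S-\dim H$, good points correspond.

Given $s$ with $Hs$ closed, put $z_s=z+\eta(ts)+ts$ for a small $t\neq0$. As $B(N(S))$ is a cone, $z_s$ is bad exactly when $s$ is. Each $h\in H_s$ fixes $\eta(ts)$: this holds for $t$ near $0$ by uniqueness of the implicit function, and then on the whole $t$-disc by analytic continuation. Thus $H_{z_s}=H_s$, and $Hz_s$ is closed, being a graph over the closed orbit $H(ts)$. Luna's theorem, with $R=E'\oplus S$, gives the rest.
\end{proof}

We write $N_0=N(S_0)$, so that $N(S)=S^H\times N_0$.

\section{A resolution of the shell}
\label{sec:Resolution}

\subsection{Linear subspaces of the bad locus}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $\Omega$ be the open set of good points. Suppose that
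\begin{equation}\label{eq:star}\tag{$*$}
\text{$\Omega$ meets every $\{x\}\times L\subset N$ with $L\subset F$ linear of codimension $d$.}
\end{equation}
We must show that $\Omega=N$.

The fiber $N_x$ over $x\in P$ is a linear subspace of $F$ of codimension at most $d$. By \eqref{eq:star}, the open subset $\Omega\cap N_x$ is nonempty, hence irreducible and dense in $N_x$. So $\Omega$ is dense in $N$. It follows that $N$ is a generically reduced complete intersection of codimension $d$, and therefore reduced. It also follows that the $d$ linear forms are independent over a nonempty open set $P^\circ\subset P$. Over $P^\circ$, the scheme $N$ is a vector bundle.

The rule $x\mapsto N_x$ maps $P^\circ$ to the Grassmannian of subspaces of codimension $d$ in $F$. Resolve the closure of its graph. This gives a smooth irreducible variety $\widetilde P$, a proper surjection $q\colon\widetilde P\to P$ that is an isomorphism over $P^\circ$, and a family of subspaces $L_y\subset N_{q(y)}$ of codimension $d$ in $F$, for $y\in\widetilde P$. Let
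\[
\widetilde N=\{(y,v)\in\widetilde P\times F\mid v\in L_y\},\qquad f\colon\widetilde N\to N,\quad f(y,v)=(q(y),v).
\]
Then $\widetilde N$ is a vector bundle over $\widetilde P$, and by \eqref{eq:star} each of its fibers meets $f\inv(\Omega)$. The map $f$ is proper and is an isomorphism over $P^\circ$, so its image $N'$ is an irreducible component of $N$.

As $\Omega$ is normal, $N'\cap\Omega$ is open and closed in $\Omega$. It meets each of the irreducible sets $\Omega\cap N_x$, so it contains all of them. Hence $N'=N$, and $f$ is a resolution.

The form $f^*\sigma$ is regular over $P^\circ$, where $N$ is smooth. A prime divisor along which it has a pole therefore does not dominate $\widetilde P$, and for dimension reasons it is a union of fibers of $\widetilde N\to\widetilde P$. Such a divisor meets $f\inv(\Omega)$, where $f^*\sigma$ is regular by Theorem \ref{thm:Kempf}. So $f^*\sigma$ has no poles, and Theorem \ref{thm:Kempf} gives $\Omega=N$.
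\end{proof}

\subsection{Tori}

\begin{lemma}\label{lem:torus}
If $H^0$ is a torus and the $H$-module $W$ has FPIG, then $N_W$ has no bad points. If also $\dim H>0$, then $\dim W>\dim H$.
\end{lemma}

\begin{proof}
Every nonzero element of $\lieh$ has rank at least $2$ on $W$. Otherwise some nontrivial one-parameter subgroup would have at most one nonzero weight on $W$, and every closed orbit would contain a point fixed by it.

So let $\liet$ be any $d$-dimensional space of diagonal $n\times n$ matrices $a=(a_1,\dots,a_n)$ whose nonzero members have rank at least $2$. If $d>0$, then clearly $d<n$. We show by induction on $n$ that
\[
N_\liet=\Big\{(v,\xi)\in\C^n\times\C^n\ \Big|\ \sum_i a_iv_i\xi_i=0\text{ for all }a\in\liet\Big\}
\]
has no bad points. We may assume $d>0$. For each $i$, the induction hypothesis applies to $\liet_i=\{a\in\liet\mid a_i=0\}$, viewed as a space of matrices of size $n-1$. If $\liet_i=\liet$ for some $i$, then $N_\liet=\C^2\times N_{\liet_i}$ and we are done. Otherwise, on the open set $v_i\neq0$ one equation can be solved for $\xi_i$, which identifies this open set with $\C^\times\times N_{\liet_i}$. Hence $v=0$ at every bad point. Since $d<n$, Proposition \ref{prop:linear}, with $v$ as the linear variable, shows that there are no bad points.
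\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=N_V$, and suppose that $B(N)\neq\emptyset$. Among the closed orbits in $B(N)$, choose one whose isotropy group $H$ is minimal, and let $(S,H)$ be its symplectic slice representation. By Lemma \ref{lem:slice}, the origin is a bad point of $N_0$. Thus $\dim H>0$. By Lemmas \ref{lem:form} and \ref{lem:torus}, $N_0\simeq N_{W_0}$ where $W_0$ satisfies (2).

A nonzero $s\in S_0$ has $H_s\neq H$. So by Lemma \ref{lem:slice} and minimality, the origin is the only closed orbit in $B(N_0)$. That is, $B(N_0)\subset\NN(W_0\oplus W_0^*)$. Proposition \ref{prop:linear}, with $F=W_0$ and $P=W_0^*$, gives $\xi\in W_0^*$ and a linear subspace $L\subset W_0$ of codimension $\dim H$ such that $L\times\{\xi\}\subset B(N_0)$. Then $L\subset\NN(W_0)$, contrary to (2).

Hence $N$ is a normal complete intersection of dimension $2\dim V-\dim G$ with rational singularities. Being a cone, it is connected, and so irreducible.

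For FPIG, choose $H$ minimal among the isotropy groups of all closed orbits in $N$. As above, Lemma \ref{lem:slice} gives $N_0\subset\NN(S_0)$. If $\dim H>0$, then $W_0\subset N_0$ forces $W_0=\NN(W_0)$, which contradicts both (1) and (2). So $H$ is finite, and $N$ has FPIG.
\end{proof}

\begin{remark}
In \cite[Theorem 3]{HSS} the conclusion is also expressed in terms of jets: each $\NN(S_0)\cap N_0$ is \emph{irrelevant}, meaning that the jets not based at singular points of $N_0$ in the null cone are dense in each jet scheme of $N_0$. This follows as well. By Lemma \ref{lem:slice} the origin of $N_0$ is good, so $N_0$ is an irreducible complete intersection with rational singularities. The jet schemes of such a variety are irreducible \cite[Theorem 0.1]{Mustata}.
\end{remark}

\begin{remark}
If $G_v$ is finite, then every $(v,\xi)\in N_V$ is a good point. So by Proposition \ref{prop:linear}, $N_V$ has rational singularities whenever the vectors with infinite isotropy have codimension greater than $\dim G$ in $V$. This contains \cite[Corollary 3.7]{HSS}, from which the finiteness statement \cite[Theorem 1]{HSS} is obtained.
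\end{remark}

\section{Copies of the adjoint representation}
\label{sec:Adjoint}

A module is \emph{orthogonal} if it carries a nondegenerate invariant quadratic form, and \emph{almost faithful} if the action has finite kernel. The adjoint module of a reductive group is orthogonal, since it is the complexification of the Lie algebra of a maximal compact subgroup.

The following is \cite[Proposition 4]{HSS}. Our proof adapts the trace form argument for Gerstenhaber's bound on spaces of nilpotent matrices; compare \cite{MOR,MR}.

\begin{lemma}\label{lem:orthogonal}
Let $W$ be an orthogonal module for a reductive group $H$ with maximal torus $T$. Then $m_0(W)=\frac12(\dim W-\dim W^T)$.
\end{lemma}

\begin{proof}
A vector $w\in W^T$ has a closed orbit. Indeed, its orbit under a Borel subgroup containing $T$ is an orbit of a unipotent group, hence closed, and the flag variety is complete. Thus $W^T\cap\NN(W)=0$.

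Write $W=W_-\oplus W^T\oplus W_+$ according to the signs of the weights of a generic one-parameter subgroup $\lambda$ of $T$. The form pairs $W_-$ perfectly with $W_+$, and $W_+\subset\NN(W)$. It remains to show that $\dim L\leq\dim W_+$ for any linear $L\subset\NN(W)$.

If $w\in L$ has no component in $W_-$, then its component in $W^T$ is $\lim_{t\to0}\lambda(t)w$, which lies in $\NN(W)$ and so vanishes. Hence the projection $L\to W_-$ has kernel $L_+=L\cap W_+$. The quadratic form vanishes on $\NN(W)$, so $L$ is isotropic, and the image of the projection annihilates $L_+$. Therefore $\dim L-\dim L_+\leq\dim W_+-\dim L_+$.
\end{proof}

\begin{theorem}\label{thm:gM}
Let $G$ be reductive and let $M$ be an almost faithful orthogonal $G$-module containing a copy of $\lieg$. Then $V=\lieg\oplus M$ satisfies the hypothesis of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Let $(S,H)$ be a symplectic slice representation. As an $H$-module, $V\oplus V^*\simeq S\oplus\lieg/\lieh\oplus(\lieg/\lieh)^*$, so $S\simeq W\oplus W^*$ with $W=\lieh\oplus M$. Write $W=W^H\oplus W_0$. Then $W_0$ is orthogonal and almost faithful, and by Lemma \ref{lem:form} it occurs as a Lagrangian submodule of $S_0$.

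Let $Z$ be the connected center of $H^0$. Its nonzero weights on $W_0$ come in opposite pairs and span the dual of its Lie algebra. If $H^0=Z$, it follows that a vector with a nonzero component in each weight space has a closed orbit and finite isotropy. So (1) holds.

Suppose that $H^0\neq Z$. The weight spaces of $W_0$ for the nonzero weights of $Z$ have total dimension at least $2\dim Z$, and $W_0^Z$ contains two copies of $[\lieh,\lieh]\neq0$. Hence $\dim W_0\geq2\dim H$ and $W_0^T\neq0$. By Lemma \ref{lem:orthogonal},
\[
m_0(W_0)<\tfrac12\dim W_0\leq\dim W_0-\dim H,
\]
which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
For (1), take $M=(p-1)\lieg$ in Theorem \ref{thm:gM}.

Part (2) is a dimension count of a familiar kind; compare \cite{Panyushev}. We claim that $I=\{(A,v)\in\lieg\times V\mid A\neq0,\ Av=0\}$ has dimension at most $\dim V-2$. Sort the nonzero $A$ into finitely many classes, according to the conjugacy class of the pair formed by the centralizer $\liel$ of the semisimple part and by the nilpotent part. Fix a class, let $c$ be the dimension of the center of $\liel$, and let $k$ be the common dimension of the orbits in the class. Then $k\geq\dim\lieg/\liel\geq2c$. A nonzero adjoint orbit in a simple Lie algebra has dimension at least twice the rank, so our assumption gives $(p-1)k\geq4$. The class has dimension at most $k+c$, and each of its elements has rank $pk$ on $V$. The claim follows, since $pk-(k+c)\geq\frac12(p-1)k\geq2$.

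Let $V_{(r)}$ be the set of vectors with $r$-dimensional isotropy. For $r\geq1$, the claim says that $\dim V_{(r)}+r\leq\dim V-2$. The fibers of $N_V$ over $V_{(r)}$ have dimension $\dim V-\dim G+r$. So, outside a closed subset of codimension at least two, the normal variety $N_V$ is a vector bundle over the open set $V_{(0)}\subset V$. Its divisor class group is therefore trivial, and $\C[N_V]$ is a UFD. The units of this graded domain are constants, and $G$ is connected without nontrivial characters. Hence the prime factors of an invariant are invariant, and $\C[N_V]^G$ is a UFD.
\end{proof}

\section{Symplectic singularities of the quotient}
\label{sec:Symplectic}

We use two known theorems. The quotient of an affine variety with rational singularities by a reductive group has rational singularities \cite{Boutot}. A Gorenstein variety with rational singularities and a symplectic form on its smooth locus has symplectic singularities \cite[Theorem 6]{Namikawa}. As in \cite{HSS}, a Cohen--Macaulay cone is called \emph{graded Gorenstein} if its canonical module is free on a generator whose degree is the dimension of the cone.

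\begin{proof}[Proof of Theorem \ref{thm:symplectic}]
By Theorem \ref{thm:main}, $X=N_V\git G$ has rational singularities. Let $Gz\subset N_V$ be a closed orbit with symplectic slice representation $(S,H)$. By FPIG, $\dim X=\dim N_V-\dim G=\dim S-2\dim H$. Since $T_zN_V=(\lieg z)^\perp$, a Luna slice $\Lambda\subset N_V$ has tangent space $S$ at $z$. The nearby closed orbits of the same isotropy type come from $\Lambda^H$, whose dimension at $z$ is at most $\dim S^H$. So they form a subset of $X$ of codimension at least $\dim S_0-2\dim H$. This number is even. It is positive unless $H$ is finite and $S_0=0$, because $\dim W_0>\dim H$ whenever $\dim H>0$.

There are finitely many isotropy types. Hence, outside a closed subset of $X$ of codimension at least two, $H$ is finite and acts trivially on $S$. There $X$ is smooth with tangent space $S$ and carries the reduced symplectic form. This form extends to the whole smooth locus. It remains nondegenerate, since its top exterior power could only vanish along a divisor. That power thus generates the canonical module, and it has degree $\dim X$ because $\omega$ has degree $2$. So $X$ is graded Gorenstein and has symplectic singularities.
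\end{proof}

\section{Applications to representation and character varieties}
\label{sec:Applications}

Let $G$ be semisimple. The scheme $Y=\Hom(\pi,G)$ is the fiber over the identity of the map $\Phi\colon G^{2p}\to G$ given by the product of $p$ commutators. A point $\rho\in Y$ makes $\lieg$ a $\pi$-module, with cocycles $Z^1$, coboundaries $B^1$ and cohomology groups $H^i(\pi,\lieg)$. We need the following standard facts; see \cite[\S\S1, 3]{Goldman84} and \cite[\S4]{Goldman85}.
\begin{enumerate}
\item[(a)] The groups $H^i(\pi,\lieg)$ are computed by the $G_\rho$-equivariant complex $\lieg\to\lieg^{2p}\to\lieg$ formed by the differentials of the orbit map and of $\Phi$.
\item[(b)] The cup product and the Killing form identify $H^2(\pi,\lieg)$ with the dual of $H^0(\pi,\lieg)$, and define a symplectic form $\omega$ on $H^1(\pi,\lieg)$. These forms constitute a symplectic form on the open part of $\X(\pi,G)$ given by closed orbits whose isotropy group is the center of $G$.
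\item[(c)] The second order term of $\Phi$ at $\rho$, as a map from the kernel $Z^1$ of $d\Phi$ to its cokernel $H^2(\pi,\lieg)$, is a nonzero multiple of $u\mapsto[u\cup u]$.
\end{enumerate}
We also use Elkik's theorem \cite{Elkik} that, in a flat family, the points at which the fiber has rational singularities form an open set. Applied to the deformation to the tangent cone, it shows that a scheme has rational singularities at a point if its tangent cone there does.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $G\rho$ be closed, and put $H=G_\rho$ and $S=H^1(\pi,\lieg)$. Then $H^0(\pi,\lieg)=\lieh$, so (a) and (b) give
\[
S\simeq W\oplus W^*,\qquad W=\lieh\oplus(p-1)\lieg,
\]
as $H$-modules. By Lemma \ref{lem:form} and Theorems \ref{thm:gM} and \ref{thm:main}, applied to the group $H$, the shell $N(S)$ is irreducible and CIFR, of dimension $\dim S-\dim H$.

Invariance of the Killing form gives $\langle A,[u\cup u]\rangle=\omega(Au,u)$ for $A\in\lieh$. So by (c), the tangent cone of $Y$ at $\rho$ is a closed subscheme of $B^1\times N(S)$. The latter is reduced and irreducible of dimension $(2p-1)\dim G$, while $\dim_\rho Y\geq(2p-1)\dim G$. Hence the two schemes coincide, and $\rho$ is a good point of $Y$ by Elkik's theorem. The closed $G$-stable set of bad points contains no closed orbit, so it is empty.

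To prove FPIG, fix an irreducible component of $Y$; it is open, as $Y$ is normal. In it choose a closed orbit $G\rho$ with $H$ minimal, and a Luna slice $\Lambda$. Then $T_\rho\Lambda\simeq Z^1/B^1=S$, and the tangent cone of $\Lambda$ is $N(S)$. As $H$ is reductive, there is an $H$-morphism $\phi\colon\Lambda\to S$ with $\phi(\rho)=0$ whose differential at $\rho$ is the identity. By minimality, every closed $H$-orbit in $\Lambda$ is a fixed point. Thus $\phi(\Lambda)$ lies in the closed cone $S^H\times\NN(S_0)$, and so does the tangent cone $N(S)$. Every closed orbit in $N(S)$ is therefore a fixed point. Since $N(S)$ has FPIG, $H$ is finite. This proves (1).

It follows that $\X(\pi,G)$ has rational singularities and pure dimension $(2p-2)\dim G$. At every closed orbit this dimension equals $\dim S-2\dim H$, and the Luna slice has tangent space $S$. If $\dim H>0$, then $\dim S_0>2\dim H$, by Theorem \ref{thm:gM} applied at the origin of $N(S)$. The argument of \S\ref{sec:Symplectic}, with the symplectic form of (b), now shows that $\X(\pi,G)$ is Gorenstein with symplectic singularities.
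\end{proof}

\end{document}
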